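\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Sem}{Sem}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
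\DeclareMathOperator{\gr}{gr}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{Extended symmetries of algebraic shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ledrappier's shift has minimal symmetry group and extended symmetry
  group $\ZZ^2\rtimes D_3$. We study these groups for general
  algebraic $\ZZ^d$-shifts. For mixing shifts of zero entropy, whose
  extended symmetries are polynomial maps, we determine exactly which
  degrees occur. This gives a necessary and sufficient condition for
  all of them to be affine, and the optimal degree bound $d-1$. We
  then find all crystallographic groups that are the extended symmetry
  group of an algebraic shift with minimal symmetry group. In the
  plane, these are the seven wallpaper groups without a half-turn, and
  no other group occurs. For $d\geqslant 3$, every space group occurs,
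  symmorphic or not. For binary shifts defined by one linear rule, we
  obtain the complete list, including infinite point groups, in every
  dimension.
\end{abstract}

\maketitle

\section{Introduction}

A shift space $\XX$ with a faithful action of $\ZZ^d$ comes with two
natural groups of homeomorphisms. The centraliser of the action is the
\emph{symmetry group} $\cS(\XX)$, and the normaliser is the
\emph{extended symmetry group} $\cR(\XX)$. Both are often very large.
When $\cS(\XX)$ consists of the shifts alone, however, $\cR(\XX)$ is
an extension of a subgroup of $\GL(d,\ZZ)$ by a lattice, and can be
compared with the space group of a crystal.

Baake, Roberts and Yassawi \cite{BRY} developed this point of view and
computed $\cR(\XX)$ for two planar systems. One is the chair
tiling. The other is Ledrappier's shift \cite{Led}, for which they
found $\cS(\XX)=\ZZ^2$ and $\cR(\XX)=\ZZ^2\rtimes D_3$. Most later
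work has concerned hierarchical or number-theoretic shifts; see
\cite{Bus} for the Robinson tiling, and \cite{BLM} for the realisation
of subgroups of the hyperoctahedral group by bijective
substitutions. Normalisers as large as $\ZZ^d\rtimes\GL(d,\ZZ)$ occur
for the visible lattice points \cite{BBHLN} and for Toeplitz shifts
\cite{CP}; see \cite{GP} for other acting groups.

Ledrappier's example belongs to the class of \emph{algebraic shifts},
the closed invariant subgroups of a full shift over a finite Abelian
group. Here, the relevant results come from rigidity theory.
Conjugacies between mixing algebraic shifts of zero entropy are affine
in the irreducible case \cite{KS}, and under the weaker hypotheses of
\cite{BS,Ein,Bha3}; see also \cite{FY} for linear cellular automata.
They are not always affine, as Bhattacharya \cite{Bha1} showed with a
quadratic example for $d\geqslant 8$; further examples appear in
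\cite{BS}. They are, however, always continuous polynomial maps
\cite{Bha2,BS}. The method behind this last result bounds the degree
through the failure of higher-order mixing, so that the bound depends
on the shift. To our knowledge, neither the degrees nor the groups that
actually occur have been determined.

We address both questions. Theorem~\ref{thm:degree} says that a mixing
algebraic shift of zero entropy has an extended symmetry of degree
$k\geqslant 2$ if and only if a product of $k$ of its associated
varieties lies in its support. Consequently, the degree is at most
$d-1$, and this bound is attained for every $d\geqslant 2$.
Theorem~\ref{thm:plane} extends the result of \cite{BRY} on
Ledrappier's shift to \emph{all} planar algebraic shifts with minimal
symmetry group, without assumptions on mixing or entropy. Their
extended symmetry groups are precisely
\[
   \mathrm{p1},\quad \mathrm{pm},\quad \mathrm{pg},\quad \mathrm{cm},
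   \quad \mathrm{p3},\quad \mathrm{p3m1},\quad \mathrm{p31m},
\]
so the point group $D_3$ of Ledrappier's shift is the largest possible.
This restriction is special to the plane. By Theorem~\ref{thm:space},
every crystallographic group in dimension $d\geqslant 3$ occurs,
including the non-symmorphic ones. Finally, Theorem~\ref{thm:rule}
gives the complete list, in all dimensions, for binary shifts that are
defined by a single linear rule, as Ledrappier's is.

The paper proceeds as follows. Section~\ref{sec:tools} recalls the
dictionary between shifts and modules and provides some general tools.
Polynomial symmetries are treated in Section~\ref{sec:poly}, the
planar classification in Section~\ref{sec:plane}, and higher
dimensions in Section~\ref{sec:higher}.

\section{Setting and general tools}\label{sec:tools}

Let $\cA$ be a finite Abelian group, and let $\ZZ^d$ act on
$\cA^{\ZZ^d}$ by $(S^nx)_m=x_{m+n}$. An \emph{algebraic shift} is a
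closed invariant subgroup $\XX$, equipped with its Haar measure
$\lambda$. When the action is faithful, we identify $\ZZ^d$ with the
group of shifts. Each $H\in\cR(\XX)$ then has a \emph{matrix}
$A\in\GL(d,\ZZ)$, defined by $HS^nH^{-1}=S^{An}$. These matrices form
the \emph{point group}, which is isomorphic with $\cR(\XX)/\cS(\XX)$.
The symmetry group is \emph{minimal} if $\cS(\XX)=\ZZ^d$.

The character group $M$ of $\XX$ is a module over
$R=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$, via $u^n\chi=\chi\circ S^n$. It
is finitely generated and has finite exponent, and every such module
comes from an algebraic shift \cite{Sch}. Each associated prime
$\fp\in\Ass M$ contains a rational prime $p$, and so has a zero set in
the torus $\TT_p=(\overline{\FF}_p^{\,\times})^d$. We call the
irreducible components of these zero sets the \emph{associated
varieties} of $\XX$. Their union is the zero set of $\ann M$, which we
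call the \emph{support} of $\XX$. An irreducible variety in $\TT_p$ is
\emph{non-degenerate} if no monomial $u^n$ with $n\ne0$ is constant on
it. The following is standard; see \cite[Thm.~6.5 and Prop.~19.4]{Sch}.

\begin{fact}\label{fact:dict}
  An algebraic shift is mixing if and only if no associated prime
  contains an element $u^n-1$ with $n\neq 0$. Equivalently, all its
  associated varieties are non-degenerate. It has zero entropy if and
  only if no $\TT_p$ is an associated variety. \qed
\end{fact}

The group $\GL(d,\ZZ)$ acts on $R$ by $A\cdot u^n=u^{An}$. An additive
bijection $\theta$ of $M$ is \emph{semilinear} with matrix $A$ if
$\theta(f\chi)=(A\cdot f)\,\theta(\chi)$ for all $f$ and $\chi$. In
this case, $A$ permutes $\Ass M$. Write $\Sem(M)$ for the group of
semilinear bijections, and $\Fix(\XX)$ for the group of fixed points of
the shift action. By duality, the \emph{affine} extended symmetries of
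$\XX$ form the group $\Fix(\XX)\rtimes\Sem(M)$, in which the shifts
correspond to the monomials.

Most of our examples are modules over $\bar R=R/2R=\FF_2[\ZZ^d]$. If
such a module is annihilated by some $f$ with $f(1,\dots,1)=1$, then
$\Fix(\XX)=0$. For $f\in\bar R$, the dual of $\bar R/(f)$ is the
binary shift $\XX_f=\{x\mid f(S)x=0\}$, and
\begin{equation}\label{eq:cyclic}
   \Sem\bigl(\bar R/(f)\bigr)=\bigl(\bar R/(f)\bigr)^{\times}
   \rtimes\Stab(f),
\end{equation}
where $\Stab(f)$ consists of all $A$ such that $A\cdot f$ is a
monomial times $f$. Ledrappier's shift is $\XX_f$ with
$f=1+u_1+u_2$.

We need three standard properties of associated primes over Noetherian
rings; see \cite[Ch.~IV]{Bou} and \cite[\S\S 6, 23]{Mat}.

\begin{fact}\label{fact:ass}
  \emph{(1)} If $N$ is finitely generated, then $\Hom(N,L)\ne0$ if and
  only if $\Supp N$ meets $\Ass L$.
  \emph{(2)} Under restriction of scalars, the associated primes of a
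  module are replaced by their contractions.
  \emph{(3)} For modules over finitely generated algebras over an
  algebraically closed field, the associated varieties of an external
  tensor product are the Cartesian products of those of the
  factors. \qed
\end{fact}

Subvarieties of $\TT_p$ can be multiplied by means of the group law.
The growth of dimension under such Hadamard products is familiar;
compare \cite{AMO}.

\begin{lem}\label{lem:dim}
  If $V_1,\dots,V_k\subseteq\TT_p$ are irreducible and non-degenerate,
  the closure of $V_1\cdots V_k$ has dimension at least
  $\min\{d,\dim V_1+k-1\}$.
\end{lem}

\begin{proof}
  It suffices to show that $\dim\overline{VW}>\dim W$ when $V$ is
  non-degenerate and $W\ne\TT_p$ is closed and irreducible. Otherwise,
  $vW=\overline{VW}$ for all $v\in V$. Then, $V$ lies in a coset of
  the stabiliser of $W$. This is a proper closed subgroup, so some
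  non-trivial monomial is constant on its cosets, a contradiction.
\end{proof}

\begin{lem}\label{lem:multi}
  Let $\XX^{1},\dots,\XX^{k}$ and $\YY$ be algebraic $\ZZ^d$-shifts,
  with $k\geqslant1$. There is a non-zero continuous equivariant map
  $\XX^{1}\times\dots\times\XX^{k}\to\YY$ that is additive in each
  variable if and only if there are associated varieties $V_j$ of
  $\XX^{j}$, all in the same $\TT_p$, such that $V_1\cdots V_k$ lies
  in the support of $\YY$.
\end{lem}

\begin{proof}
  Let $M^{j}$ and $N$ be the dual modules. Let $\cL$ be the group of
  continuous $k$-additive maps $\prod_j\XX^{j}\to\RR/\ZZ$, which is an
  $R$-module through the diagonal action. The maps in question
  correspond to the elements of $\Hom_R(N,\cL)$. By
  Fact~\ref{fact:ass}(1), we only need to find $\Ass\cL$.

  As $\cL$ has finite exponent, $\Ass\cL$ is the union of the sets
  $\Ass\cL[p]$, where $\cL[p]$ is the $p$-torsion submodule. An element
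  of $\cL[p]$ is locally constant, hence a multilinear form on finite
  quotients of the groups $\XX^{j}/p\XX^{j}$. This gives
  \[
     \cL[p]\simeq M^{1}[p]\otimes_{\FF_p}\dots\otimes_{\FF_p}M^{k}[p].
  \]
  Tensoring with $\overline{\FF}_p$ does not change the associated
  primes over $R$. It turns $\cL[p]$ into a module over the coordinate
  ring of $\TT_p^k$, whose associated varieties are the products
  $V_1\times\dots\times V_k$ by Fact~\ref{fact:ass}(3). The ring $R$
  acts through the multiplication map $\TT_p^k\to\TT_p$. By
  Fact~\ref{fact:ass}(2), $\Ass\cL[p]$ thus consists of the vanishing
  ideals in $R$ of the sets $V_1\cdots V_k$. Such an ideal contains
  $\ann N$ precisely when $V_1\cdots V_k$ lies in the support of $\YY$.
\end{proof}

The next lemma adapts the marker method \cite{Hed,Hoch} to algebraic
shifts.

\begin{lem}\label{lem:marker}
  Let $\XX$ be an algebraic shift with faithful action. If one of its
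  associated varieties is a coset of a subtorus, possibly a point or
  the whole torus, then $[\cS(\XX):\ZZ^d]=\infty$.
\end{lem}

\begin{proof}
  Let $\fp$ be the corresponding prime and $e$ the dimension of the
  coset. After a change of basis,
  $R/\fp=\FF_q[u_1^{\pm1},\dots,u_e^{\pm1}]$, where $q$ is a power of
  $p$ and the remaining variables are scalars that generate $\FF_q$.
  The dual of $R/\fp$ is $Z=\FF_q^{\ZZ^e}$, on which $\ZZ^d$ acts by
  shifts and scalars. An embedding $R/\fp\to M$ gives an equivariant
  epimorphism $\pi\colon\XX\to Z$.

  Suppose that $e=0$, so that $K=\ker\pi$ is a proper open subgroup.
  Let $H_n$ act as $S^n$ on $K$ and as the identity elsewhere. Then,
  $n\mapsto H_n$ is a homomorphism $\ZZ^d\to\cS(\XX)$. If $H_n=S^m$,
  then $m=0$, because $\XX\setminus K$ generates $\XX$. So $S^n$ fixes
  $K$ pointwise, and $F=(S^n-1)\XX$ is a finite invariant group. The
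  $S^n$-orbit of any $x$ lies in $x+F$. Hence $S^n$ has finite order,
  and $n=0$. Thus, $\cS(\XX)/\ZZ^d$ is infinite.

  Now, let $e\geqslant1$. By Fact~\ref{fact:ass}(1), there is a
  non-zero homomorphism $M\to R/\fp$, with dual $\iota\colon Z\to\XX$.
  A configuration with exactly one non-zero entry generates a dense
  submodule of $Z$, so it does not lie in $\ker\iota$. The map
  $\pi\iota$ is a convolution, of radius at most $\rho$ in the maximum
  norm, say. Fix an integer $L>2\rho+1$. Call $j\in\ZZ^e$ a
  \emph{marker} of $z\in Z$ if
  \[
     z_i\neq0\ \text{ for }\rho<|i-j|\leqslant L,\qquad
     z_i=0\ \text{ for }L<|i-j|\leqslant 2L.
  \]
  These positions $i$ form the \emph{frame} of $j$, and those with
  $|i-j|\leqslant\rho$ form its \emph{hole}.

  Distinct markers $j$ and $j+\delta$ satisfy $|\delta|>2L+\rho$, so no
  hole meets a frame. Indeed, assume otherwise, with $\delta_1=|\delta|$
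  by symmetry. There is an integer $t_1$ with $\rho<|t_1|\leqslant L$
  and $L<\delta_1+t_1\leqslant2L$. One can take $t_1=L$ if
  $\delta_1\leqslant L$ and $t_1=-L$ if $\delta_1>2L$. In the remaining
  case, the second condition leaves $L>2\rho+1$ choices in $[-L,L]$.
  For $k>1$, choose $|t_k|\leqslant\rho$ with
  $|\delta_k+t_k|\leqslant2L$. Then, the entry at $j+\delta+t$ would be
  both zero and non-zero.

  Put $b(z)_j=z_{j+(L,0,\dots,0)}$ if $j$ is a marker of $z$, and
  $b(z)_j=0$ otherwise. This map is continuous and equivariant. The
  configuration $z'=z+\pi\iota b(z)$ differs from $z$ only in holes, so
  every marker of $z$ is a marker of $z'$ with unchanged frame. The
  frame of a new marker would meet the hole of an old one, which is
  impossible in $z'$. Hence, $b(z')=b(z)$, and
  $H_L(x)=x+\iota b(\pi x)$ satisfies $H_L^p=\mathrm{Id}$. So
  $H_L\in\cS(\XX)$.

  If $\pi x$ is the indicator function of $[-L,L]^e$, then
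  $H_L(x)\neq x=H_{L'}(x)$ for all $L'>L$. The $H_L$ are thus distinct.
  They have finite order, while $\ZZ^d$ is central and torsion-free, so
  they lie in distinct cosets of $\ZZ^d$.
\end{proof}

To obtain minimal symmetry groups, we need rings with few units. For
linear cellular automata, a similar computation appears in \cite{FY}.

\begin{lem}\label{lem:units}
  Let $F\in\FF_2[x_0,\dots,x_d]$ be homogeneous with respect to some
  positive integer weights, and assume that every restriction
  $F|_{x_i=0}$ is irreducible. Let $\Lambda\subset\ZZ^{d+1}$ be a
  lattice of exponent vectors of weight zero such that $f=x^{-m}F$ lies
  in $\FF_2[\Lambda]$ for some $m$. Then, $\FF_2[\Lambda]/(f)$ is a
  domain, and all its units are monomials.
\end{lem}

\begin{proof}
  A factorisation of $F$ would restrict to one of $F|_{x_0=0}$. So
  $B=\FF_2[x_0,\dots,x_d]/(F)$ is a positively graded domain, whose
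  only unit is $1$. By assumption, each $x_i$ is a prime element of
  $B$. The units of $B'=B[(x_0\cdots x_d)^{-1}]$ are therefore the
  monomials. Finally, $B'$ is graded by $\ZZ^{d+1}/\Lambda$, and its
  component of degree zero is $\FF_2[\Lambda]/(f)$.
\end{proof}

\begin{example}\label{ex:curve}
  For $d\geqslant3$, choose irreducible $p_3,\dots,p_d\in\FF_2[t]$ with
  $\deg p_i=i+2$. Let $\fc$ be the kernel of the homomorphism
  $\bar R\to\FF_2(t)$ given by
  \[
     (u_1,\dots,u_d)\longmapsto\bigl(t,\,t+1,\,p_3(t),\dots,p_d(t)\bigr).
  \]
  Its zero set is an irreducible, non-degenerate curve, and
  $1+u_1+u_2\in\fc$.

  Moreover, $A\cdot\fc=\fc$ only holds for $A=1$. Indeed, such an $A$
  induces an automorphism of $\FF_2(t)$, hence a M\"obius map of order
  dividing $6$. It permutes the places at which some $u_i$ has a zero
  or a pole, and so fixes the only one of degree $5$. On the roots of
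  $p_3$, it commutes with the Frobenius map and is thus a power of a
  $5$-cycle. Consequently, it fixes five points and is the identity.
  Non-degeneracy then gives $A=1$. \exend
\end{example}

\section{Polynomial symmetries}\label{sec:poly}

For a map $\phi$ between Abelian groups, put
$\partial_y\phi(x)=\phi(x+y)-\phi(x)$. One calls $\phi$ a
\emph{polynomial} of degree at most $k$ if all $(k+1)$-fold
differences vanish. Degree at most $1$ means affine. If the degree is
exactly $k\geqslant 1$, then
$\partial_{y_1}\cdots\partial_{y_k}\phi$ is a constant. As a function
of $(y_1,\dots,y_k)$, this \emph{leading form} is non-zero, and it is
$k$-additive because
$\partial_{y+y'}=\partial_y+\partial_{y'}+\partial_y\partial_{y'}$.

Let $\XX$ be mixing and of zero entropy. Denote by $M_i$ the submodule
of all $\chi\in M$ such that $R\chi$ has dimension at most $i$. Then,
$0=M_0\subseteq\dots\subseteq M_{d-1}=M$, and we put
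$\gr M=\bigoplus_iM_i/M_{i-1}$. By primary decomposition, the
associated primes of $M_i/M_{i-1}$ and of $M/M_i$ are those of $M$
with dimension equal to $i$ and greater than $i$, respectively. The
annihilators $\XX_i=M_i^{\perp}$ form a chain
$\XX=\XX_0\supseteq\dots\supseteq\XX_{d-1}=0$ of algebraic shifts.

\begin{thm}\label{thm:degree}
  Let $\XX\ne0$ be a mixing algebraic $\ZZ^d$-shift of zero entropy.
  Let $d_-$ and $d_+$ be the smallest and the largest dimension of its
  associated varieties. Then, the following hold.
  \begin{enumerate}\itemsep=2pt
  \item Every automorphism of $(\XX,\lambda)$ that normalises the shift
    action agrees a.e.\ with an element of $\cR(\XX)$. Every element of
    $\cR(\XX)$ is a polynomial of degree at most
    \[ d_+-d_-+1\leqslant d-1. \]
  \item For $k\geqslant2$, the group $\cR(\XX)$ has an element of degree
    $k$ if and only if $\cS(\XX)$ has one, if and only if there are
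    associated varieties $V_1,\dots,V_k\subset\TT_p$, not necessarily
    distinct, such that $V_1\cdots V_k$ lies in the support of $\XX$.
  \item There is a homomorphism $\cR(\XX)\to\Sem(\gr M)$ that preserves
    matrices. Its kernel has finite exponent and is soluble, of derived
    length at most $d-1$.
  \end{enumerate}
  For every $d\geqslant2$, there is such a shift with a symmetry of
  degree $d-1$.
\end{thm}

Our starting point is due to Bhattacharya and Schmidt \cite{Bha2,BS}.
We include a proof, along their lines, of the version we need.

\begin{prop}\label{prop:poly}
  Let $\XX$ be a mixing algebraic shift, and $\YY$ one of zero entropy.
  Every measurable equivariant map $\phi\colon\XX\to\YY$ agrees a.e.\
  with a continuous equivariant polynomial.
\end{prop}

\begin{proof}
  We may treat the primary components of $\YY$ separately, so assume
  that its dual $N$ satisfies $p^aN=0$. By Fact~\ref{fact:dict},
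  $\ann N$ contains some $f\notin pR$. For each power $q$ of $p$, one
  has $f^q\equiv f(u^q) \bmod p$. With $h=f^{p^{a-1}}$, this gives
  $h^q\equiv h(u^q)\bmod p^a$, hence $h(u^q)\in\ann N$. Put
  $g(x)=\phi(x)_0$. Since some coefficient of $h$ is prime to $p$, we
  can solve for the corresponding term and obtain
  \[
     g=\sum_{j=1}^{s}c_j\;g\circ S^{qn_j}\quad\text{a.e.},
  \]
  where $s$, $c_j\in\ZZ$ and $n_j\in\ZZ^d\setminus\{0\}$ do not depend
  on $q$.

  Write $\|g\|=\lambda\{g\neq0\}$. Translation is continuous in
  measure, so $\|\partial_yg\|\to0$ as $y\to0$. The above relation
  implies
  \[
     \|\partial_{z_1}\cdots\partial_{z_s}g\|\leqslant
     2^{s-1}\sum_{j=1}^s\bigl\|\partial_{S^{qn_j}z_j}\,g\bigr\|
  \]
  for all $z_j\in\XX$. Given $y_1,\dots,y_s$, mixing allows us to choose
  the $z_j$, depending on $q$, so that $z_j\to y_j$ and
  $S^{qn_j}z_j\to0$ as $q\to\infty$. Hence,
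  $\partial_{y_1}\cdots\partial_{y_s}g=0$ a.e.

  The same identity holds for $g'=\partial_yg$. For almost every $x$,
  it expresses $g'(x)$ as a signed sum of $2^s-1$ values of $g'$, at
  points that are Haar distributed when $y_1,\dots,y_s$ are chosen at
  random. Thus, $\|g'\|<2^{-s}$ forces $g'=0$ a.e. This applies to all
  $y$ in some open subgroup, so $g$ agrees a.e.\ with a locally constant
  function. The claim follows from $\phi(x)_n=g(S^nx)$, because
  $\lambda$ has full support.
\end{proof}

The next step shows that equivariant maps are triangular, with linear
diagonal parts.

\begin{prop}\label{prop:tri}
  Let $\XX$ and $\YY$ be mixing algebraic shifts of zero entropy, and
  let $\phi\colon\XX\to\YY$ be continuous and equivariant. For
  $1\leqslant i<d$, there is a continuous equivariant homomorphism
  $\phi_i\colon\XX_{i-1}/\XX_i\to\YY_{i-1}/\YY_i$ such that
  \[
     \phi(x+h)\equiv\phi(x)+\phi_i(h)\bmod\YY_i
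     \qquad(x\in\XX,\ h\in\XX_{i-1}).
  \]
\end{prop}

\begin{proof}
  The associated varieties of $\XX_{i-1}$ have dimension at least $i$,
  while the support of $\YY/\YY_i$ has dimension at most $i$. So
  Lemmas~\ref{lem:dim} and \ref{lem:multi} show, for $k\geqslant2$, that
  \begin{equation}\label{eq:vanish}
     \text{every continuous equivariant $k$-additive map }
     \XX_{i-1}\times\XX^{k-1}\to\YY/\YY_i\text{ is zero.}
  \end{equation}
  Let $\phi'$ be $\phi$ modulo $\YY_i$, and suppose that
  $\partial_h\partial_{y_2}\cdots\partial_{y_k}\phi'$ is not identically
  zero for some $k\geqslant2$, $h\in\XX_{i-1}$ and $y_j\in\XX$. By
  Proposition~\ref{prop:poly}, there is a largest such $k$. For it, the
  expression is constant on $\XX$ and additive in each of
  $h,y_2,\dots,y_k$, which contradicts \eqref{eq:vanish}.

  Thus, $\partial_h\phi'$ is a constant $\phi_i(h)$, which is additive
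  in $h\in\XX_{i-1}$. It vanishes on $\XX_i$ by Lemma~\ref{lem:multi}
  with $k=1$. For $i>1$, the corresponding vanishing for $i-1$ shows
  that its values lie in $\YY_{i-1}/\YY_i$.
\end{proof}

Clearly, $\phi\mapsto\phi_i$ respects composition. Also, $\phi$ induces
maps $\XX/\XX_i\to\YY/\YY_i$, and induction on $i$ shows that $\phi$
is bijective whenever all $\phi_i$ are.

\begin{proof}[Proof of Theorem~$\ref{thm:degree}$]
  Let $\XX^A$ denote the group $\XX$ with the action $n\mapsto S^{An}$.
  An extended symmetry $H$ with matrix $A$, measurable or continuous, is
  a conjugacy from $\XX$ to $\XX^A$. Proposition~\ref{prop:poly},
  applied to $H$ and $H^{-1}$, gives all of (1) except for the degree
  bound.

  Since $\XX$ and $\XX^A$ have the same chain of subgroups $\XX_i$, the
  maps $H_i$ from Proposition~\ref{prop:tri} define a homomorphism
  $\cR(\XX)\to\Sem(\gr M)$ that preserves matrices. In particular, $A$
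  permutes $\Ass(\gr M)=\Ass M$, so $\XX^A$ and $\XX$ have the same
  support.

  Let $U_i$ consist of those elements of the kernel that induce the
  identity on $\XX/\XX_i$. For $H\in U_{i-1}$, the map
  $x\mapsto H(x)-x \bmod \XX_i$ takes values in $\XX_{i-1}/\XX_i$ and is
  constant on the cosets of $\XX_{i-1}$. These maps add under
  composition. Hence, $U_{i-1}/U_i$ is Abelian of finite exponent. As
  $U_0$ is the whole kernel and $U_{d-1}$ is trivial, (3) follows.

  If $H$ has degree $k\geqslant2$, its leading form is a non-zero
  equivariant $k$-additive map $\XX^k\to\XX^A$. By
  Lemma~\ref{lem:multi}, some product $V_1\cdots V_k$ lies in the
  support of $\XX$. Lemma~\ref{lem:dim} then gives
  $d_-+k-1\leqslant d_+$. Since $1\leqslant d_-\leqslant d_+<d$, this
  completes (1).

  Conversely, if such a product lies in the support,
  Lemma~\ref{lem:multi} provides a non-zero continuous equivariant
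  $k$-additive map $\beta\colon\XX^k\to\XX$. For any
  $n_1,\dots,n_k\in\ZZ^d$, the map
  \[
     H(x)=x+\beta(S^{n_1}x,\dots,S^{n_k}x)
  \]
  satisfies $H_i=\mathrm{Id}$ for all $i$, by \eqref{eq:vanish}. So
  $H\in\cS(\XX)$. Its degree is at most $k$, and
  \begin{equation}\label{eq:lead}
     \partial_{y_1}\cdots\partial_{y_k}H=\sum_{\sigma}
     \beta\bigl(S^{n_1}y_{\sigma(1)},\dots,S^{n_k}y_{\sigma(k)}\bigr),
  \end{equation}
  where $\sigma$ runs through all permutations of $\{1,\dots,k\}$.

  Choose a character $\chi$ and points $z_j$ with
  $\chi\bigl(\beta(z_1,\dots,z_k)\bigr)\ne0$, and an open subgroup $U$
  such that $\chi\circ\beta$ factors through $(\XX/U)^k$. By mixing, we
  can choose the $n_j$ one after another so that
  $y\mapsto(S^{n_1}y,\dots,S^{n_k}y)$ maps $\XX$ onto $(\XX/U)^k$. Take
  $y_j$ with $S^{n_j}y_j\in z_j+U$ and $S^{n_i}y_j\in U$ for $i\ne j$.
  Then, $\chi$ vanishes on all terms of \eqref{eq:lead} except for the
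  one with $\sigma=\mathrm{id}$. So $H$ has degree $k$, which proves (2).

  For $d=2$, the last claim holds with the identity on Ledrappier's
  shift. For $d\geqslant3$, let $V$ be the curve from
  Example~\ref{ex:curve}, and let $W$ be the closure of the product of
  $d-1$ copies of $V$. This variety is irreducible, non-degenerate,
  defined over $\FF_2$ and of dimension less than $d$. If
  $\mathfrak{w}\subset\bar R$ is its ideal, the dual of
  $\bar R/\fc\oplus\bar R/\mathfrak{w}$ is mixing and of zero entropy.
  By (2), it has a symmetry of degree $d-1$.
\end{proof}

Part (2) thus decides, for each mixing algebraic shift of zero entropy,
whether $\cR(\XX)$ consists of affine maps. The following special case
is essentially contained in \cite{BS,Ein}.

\begin{coro}\label{coro:affine}
  If $\XX$ is mixing and of zero entropy, and all its associated
  varieties have the same dimension, then
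  $\cR(\XX)=\Fix(\XX)\rtimes\Sem(M)$. \qed
\end{coro}

\section{Planar shifts}\label{sec:plane}

Of the $17$ wallpaper groups, ten contain a rotation through $\pi$,
which has matrix $-1$; see \cite{Schw} for background. Algebraic shifts
single out the other seven.

\begin{thm}\label{thm:plane}
  Let $\XX$ be an algebraic $\ZZ^2$-shift with faithful action. If
  $[\cS(\XX):\ZZ^2]<\infty$, the point group of $\XX$ is isomorphic
  with a subgroup of $D_3$ and does not contain $-1$.

  The groups $\cR(\XX)$ that occur with $\cS(\XX)=\ZZ^2$ are precisely
  the wallpaper groups $\mathrm{p1}$, $\mathrm{pm}$, $\mathrm{pg}$,
  $\mathrm{cm}$, $\mathrm{p3}$, $\mathrm{p3m1}$ and $\mathrm{p31m}$.
\end{thm}

The restriction arises because a small symmetry group forces the
support to be a curve with exactly three places at infinity, which the
point group has to permute. Before the proof, we construct the seven
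examples.

\begin{example}\label{ex:six}
  Consider the following forms $F\in\FF_2[x,y,z]$.
  \[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{l|l|l}
   \text{group} & F & \text{permutations fixing } F\\ \hline
   \mathrm{p1} & x^3+y^3+z^3+x^2y+y^2z+x^2z+xyz & \text{identity}\\
   \mathrm{p3} & x^3+y^3+z^3+x^2y+y^2z+z^2x+xyz & \text{cyclic}\\
   \mathrm{p3m1} & x+y+z & \text{all}\\
   \mathrm{p31m} & x^6+y^6+z^6+x^3y^3+y^3z^3+z^3x^3+x^2y^2z^2 & \text{all}\\
   \mathrm{cm} & x^4+x^3y+x^2y^2+xy^3+y^4+(x+y)z^3+z^4+xyz^2
       & x\leftrightarrow y\\
   \mathrm{pm} & x^4+x^3y+x^2y^2+xy^3+y^4+(x^2+xy+y^2)z+z^2
       & x\leftrightarrow y
  \end{array}
  \]
  All weights are $1$, except that $z$ has weight $2$ in the last row.
  Let $\Lambda\simeq\ZZ^2$ be the lattice of all exponent vectors of
  weight zero. In the row $\mathrm{p31m}$ only, replace it by the
  sublattice of vectors whose three entries are congruent modulo $3$.
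  Dividing $F$ by one of its monomials gives some $f\in\FF_2[\Lambda]$.

  Every restriction of $F$ to a coordinate plane is the homogenisation
  of one of
  \[
     t+1,\quad t^2+t+1,\quad t^3+t+1,\quad t^4+t+1,\quad
     t^4+t^3+t^2+t+1,\quad t^6+t^3+1,
  \]
  all of which are irreducible over $\FF_2$. By Lemma~\ref{lem:units},
  $f$ is irreducible and the units modulo $f$ are the monomials. As the
  Newton polygon of $f$ is a triangle, $f$ divides no $u^n-1$ with
  $n\neq0$, so $\XX_f$ is mixing. Each $F$ has an odd number of terms,
  so $\Fix(\XX_f)=0$. Corollary~\ref{coro:affine} and
  Eq.~\eqref{eq:cyclic} give
  \[
     \cS(\XX_f)=\Lambda\quad\text{and}\quad
     \cR(\XX_f)=\Lambda\rtimes\Stab(f).
  \]

  An element of $\Stab(f)$ permutes the vertices of the Newton triangle,
  and therefore comes from a permutation of the variables. In the last
  row, it must fix the vertex $z^2$, since the opposite edge is the only
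  one with five lattice points. So $\Stab(f)$ is as listed. In the row
  $\mathrm{cm}$, the reflection exchanges the basis vectors $(1,0,-1)$
  and $(0,1,-1)$. In the row $\mathrm{pm}$, it is diagonal in the basis
  $(1,-1,0)$, $(1,1,-1)$. The mirrors are perpendicular to shortest
  lattice vectors in the row $\mathrm{p3m1}$, which is Ledrappier's
  shift, and parallel to them in the row $\mathrm{p31m}$. This
  identifies the six groups. \exend
\end{example}

By Eq.~\eqref{eq:cyclic}, the non-symmorphic group $\mathrm{pg}$ needs a
module of a different kind.

\begin{example}\label{ex:pg}
  Write $u,v$ for $u_1,u_2$. The group $\Gamma=\mathrm{pg}$ is generated
  by $v$ and a glide reflection $\gamma$, with $\gamma^2=u$ and
  $\gamma v\gamma^{-1}=v^{-1}$. Put $a=v^2+v+1+v^{-1}+v^{-2}$ and
  \[
     M=\FF_2[\Gamma]\big/\FF_2[\Gamma]\bigl(a+(u+v)\gamma\bigr).
  \]
  Over $\bar R$, this module has generators $1,\gamma$ and relations
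  $a+(u+v)\gamma$ and $u(u+v^{-1})+a\gamma$. The determinant of these
  relations is
  \[
     f=a^2+u+u^2(v+v^{-1})+u^3 .
  \]
  Its Newton polygon is the triangle with vertices $(0,\pm4)$ and
  $(3,0)$. This triangle has a primitive edge and is thus not a proper
  Minkowski sum of lattice polygons. So $f$ is irreducible.

  The module $M$ has projective dimension one, is annihilated by $f$,
  and has length one at $(f)$. Hence $\Ass M=\{(f)\}$, and $M$ is
  isomorphic with an ideal of $\bar R/(f)$. Its dual $\XX$ is mixing and
  of zero entropy, and $\Fix(\XX)=0$ because $f(1,1)=1$. Every module
  automorphism of $M$ is multiplication by a unit of the normalisation
  of $\bar R/(f)$. We claim that these units are the monomials.

  Let $K$ be the fraction field of $\bar R/(f)$. If a place $\nu$ of $K$
  has $(\nu(u),\nu(v))\neq0$, this vector is an inner normal of an edge,
  hence a positive integer multiple of $(1,0)$ or $(-4,\pm3)$. In the
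  first case, $\nu$ lies over the closed point $u=a=0$, of degree $4$.
  There, $u$ is a unit times $a^2$, so $a$ is a local parameter. We get a
  single place $P_0$, with $\nu(u)=2$. The poles of $u$ have total degree
  $[K:\FF_2(u)]=8$, and $v\mapsto v^{-1}$ exchanges the two remaining
  normals. So there are exactly two further places $P_\pm$, both of
  degree $1$, with vectors $(-4,\pm3)$. In particular, the constant field
  of $K$ is $\FF_2$.

  The divisors of degree zero on these three places have the basis
  $E_1=P_0-2P_+-2P_-$ and $E_2=P_+-P_-$, and
  \[
     \mathrm{div}(u)=2E_1,\qquad \mathrm{div}(v)=3E_2 .
  \]
  If there were a non-monomial unit, $E_1$ or $E_2$ would be principal.
  If $E_2$ is, then $K$ is rational, and $E_1$ is principal as well. In
  either case, $u$ would be a square in $K$. But $K/\FF_2(u)$ is
  separable, since $\partial f/\partial v=u^2(1+v^{-2})$ is non-zero in
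  $K$. This contradiction proves the claim.

  The edges of the Newton triangle have lattice lengths $8,1,1$, so
  $\Stab(f)$ is generated by $v\mapsto v^{-1}$. This is the matrix of
  $\gamma\in\Sem(M)$. Therefore $\Sem(M)=\Gamma$, and
  Corollary~\ref{coro:affine} gives $\cS(\XX)=\ZZ^2$ and
  $\cR(\XX)\simeq\mathrm{pg}$. \exend
\end{example}

\begin{proof}[Proof of Theorem~$\ref{thm:plane}$]
  Assume that $[\cS(\XX):\ZZ^2]<\infty$. In the plane, a degenerate
  curve is a coset of a subtorus. By Lemma~\ref{lem:marker}, all
  associated varieties are thus non-degenerate curves. In particular,
  $\XX$ is mixing and has zero entropy.

  Let $\fp_1,\dots,\fp_\ell$ be the associated primes, and let $B_i$ be
  the normalisation of $R/\fp_i$. Call a place $\nu$ of the function
  field of $B_i$ \emph{infinite} if the linear form
  $w_\nu(n)=\nu(u^n)$ is non-zero. If there are $s_i$ such places, the
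  unit theorem for function fields \cite[Ch.~14]{Ros} says that
  $B_i^\times$ has rank $s_i-1$. Since $\ZZ^2$ embeds into $B_i^\times$
  by mixing, $s_i\geqslant3$.

  The units of $B=R/\ann M$ act faithfully on $M$, so they form a
  subgroup of $\cS(\XX)$ and have rank $2$. They map onto the units of
  the reduced ring $B_{\mathrm{red}}$. This ring contains an ideal of
  finite index in its normalisation $\prod_iB_i$, namely the conductor.
  All units of $\prod_iB_i$ that are congruent to $1$ modulo this ideal
  are units of $B_{\mathrm{red}}$. Consequently,
  $\sum_i(s_i-1)\leqslant2$, which forces $\ell=1$ and $s_1=3$.

  By Corollary~\ref{coro:affine}, each $A$ in the point group preserves
  $\fp_1$. It thus acts on the function field and permutes the three
  infinite places, in such a way that $w_{\nu\circ A}=w_\nu\circ A$. The
  three forms have no common kernel, because a monomial without zeros
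  and poles is a root of unity. So this permutation action is faithful,
  and the point group embeds into $D_3$. An involution fixes one of the
  three places $\nu$, and $w_\nu\ne0$ shows that it cannot be $-1$.

  If $\cS(\XX)=\ZZ^2$, it follows that $\cR(\XX)$ is a wallpaper group
  without a half-turn. All seven such groups occur, by
  Examples~\ref{ex:six} and \ref{ex:pg}.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

By a \emph{space group}, we mean a group $\Gamma$ with a normal
subgroup $\ZZ^d$ of finite index on which $G=\Gamma/\ZZ^d$ acts
faithfully. We regard $G$ as a subgroup of $\GL(d,\ZZ)$, and do not
assume that the extension splits.

\begin{thm}\label{thm:space}
  Let $\Gamma$ be a space group in dimension $d\geqslant3$. Then, there
  is a mixing algebraic $\ZZ^d$-shift $\XX$ of zero entropy with
  $\cS(\XX)=\ZZ^d$ and $\cR(\XX)\simeq\Gamma$, where the shifts
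  correspond to the translations in $\Gamma$.
\end{thm}

We will take the $G$-orbit of a hypersurface without symmetries, and
glue its members along curves. The gluing forces a symmetry to act as
the same shift on all components. This is where $d\geqslant3$ enters,
because distinct hypersurfaces must share a curve. The hypersurface is
found by counting, in the spirit of the Bertini theorems over finite
fields \cite{Poo,CPo}. With $\fc$ from Example~\ref{ex:curve}, put
\[
    \fa=\bigcap_{g\in G}g\cdot\fc\subset\bar R .
\]

\begin{lem}\label{lem:generic}
  For $d\geqslant3$ and any finite group $G\subset\GL(d,\ZZ)$, there is
  an $f\in\fa$ with $f(1,\dots,1)=1$ and trivial group $\Stab(f)$, such
  that $\bar R/(f)$ is a domain whose units are the monomials.
\end{lem}

\begin{proof}
  Let $J_D$ be the space of forms $F\in\FF_2[x_0,\dots,x_d]$ of degree
  $D$ such that $f=F(1,u_1,\dots,u_d)$ lies in $\fa$. The ideal
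  $J=\bigoplus_DJ_D$ defines a projective curve, and no $x_i$ is a zero
  divisor modulo $J$. Hence, $J_D$ has codimension $O(D)$ in the space
  of all forms of degree $D$. Likewise, $J+(x_i)$ defines a finite
  scheme. So the restrictions of the elements of $J_D$ to $x_i=0$ form a
  subspace of bounded codimension among the forms of degree $D$ in $d$
  variables. Choose $F\in J_D$ uniformly at random, and let
  $D\to\infty$.

  Since $\prod_g g\cdot(1+u_1+u_2)$ lies in $\fa$, the condition
  $f(1,\dots,1)=1$ has probability $\frac12$ for large $D$.

  Next, let $N_j=\binom{j+d-1}{d-1}$ be the number of monomials of
  degree $j$ in $d$ variables. By convexity and $d\geqslant3$, one has
  \[
     N_j+N_{D-j}\leqslant N_1+N_{D-1}\leqslant N_D+d-D-1
     \qquad(0<j<D).
  \]
  The proportion of forms of degree $D$ in $d$ variables that are zero
  or reducible is thus at most $D\,2^{d-D-1}$. In a subspace of bounded
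  codimension, it is larger by at most a constant factor. So all
  $F|_{x_i=0}$ are irreducible with probability tending to $1$, and
  Lemma~\ref{lem:units} then applies.

  Finally, the exponents of $f$ form a subset $\Sigma$ of the
  $N=\binom{D+d}{d}$ lattice points of a simplex. An affine hyperplane
  contains at most $N'=(D+1)^{d-1}$ of these points. So at most
  $N^d2^{N'}$ non-empty sets $\Sigma$ lie in a hyperplane. If $\Sigma$
  does not, and $\Stab(f)$ is non-trivial, then $\Sigma$ is invariant
  under an affine map other than the identity. This map is determined by
  $d+1$ points of the simplex and their images, which leaves at most
  $N^{2d+2}$ choices. Each of them fixes at most $N'$ of the $N$ points,
  and hence has at most $2^{(N+N')/2}$ invariant subsets. Since $J_D$
  has $2^{N-O(D)}$ elements and $N'/N\to0$, the group $\Stab(f)$ is
  trivial with probability tending to $1$. For large $D$, some $F$
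  therefore meets all requirements.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:space}$]
  Take $f$ from Lemma~\ref{lem:generic}, and choose a representative
  $\gamma_g\in\Gamma$ for each $g\in G$. With $B_g=\bar R/(g\cdot f)$,
  we have
  \[
     E:=\FF_2[\Gamma]/\FF_2[\Gamma]f=\bigoplus_{g\in G}B_g\gamma_g .
  \]
  The primes $(g\cdot f)$ are distinct, and all of them lie in
  $\fa\subseteq\fc$. Call $\sum_gm_g\gamma_g\in E$ \emph{balanced} if
  all $m_g$ are congruent modulo $\fc$. The balanced elements form an
  $\bar R$-submodule, so
  \[
     M=\{m\in E\mid\gamma m\text{ is balanced for all }\gamma\in\Gamma\}
  \]
  is an $\FF_2[\Gamma]$-submodule, finitely generated over $\bar R$. It
  contains $\fa E$. Since $\fa$ has height $d-1\geqslant2$, it lies in
  none of the primes $(g\cdot f)$. Hence, these primes are exactly the
  associated primes of $M$. They contain no $u^n-1$ with $n\neq0$,
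  because $\fc$ does not. So the dual $\XX$ of $M$ is mixing and of zero
  entropy. As $\prod_gg\cdot f$ annihilates $M$, we have $\Fix(\XX)=0$,
  and $\cR(\XX)=\Sem(M)$ by Corollary~\ref{coro:affine}.

  By Example~\ref{ex:curve}, the primes $g\cdot\fc$ are distinct, and
  they have equal dimension. So there is an $h\in\bar R\setminus\fc$
  with $g\cdot h\in\fc$ for all $g\neq1$. Put $m_0=h\sum_g\gamma_g$. If
  $\gamma$ has matrix $k\in G$, each coordinate of $\gamma m_0$ is a
  monomial times $k\cdot h$. For $k\neq1$, these coordinates all lie in
  $\fc$, while they coincide for $k=1$. Thus, $m_0\in M$.

  Let $I_g\subseteq B_g$ be the projection of $M$ to the coordinate $g$.
  This ideal contains the images of $\fa$ and of all $k\cdot h$. A prime
  of positive dimension that contains $\fa$ equals some $k\cdot\fc$, and
  so does not contain $k\cdot h$. Therefore, $B_g/I_g$ is finite. Now,
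  $B_g$ is a Cohen--Macaulay domain of dimension $d-1\geqslant2$. So
  $I_g=B_g$, or $I_g$ contains a regular sequence $b_1,b_2$. In both
  cases, an element $\xi$ of the fraction field with
  $\xi I_g\subseteq I_g$ lies in $B_g$. In the second case, this holds
  because $b_2(\xi b_1)=b_1(\xi b_2)$ shows that $b_1$ divides $\xi b_1$
  in $B_g$.

  Let $\theta$ be an $\bar R$-module automorphism of $M$. After
  localisation at the distinct primes $(g\cdot f)$, it acts on the
  coordinate $g$ as multiplication by some $\xi_g$ in the fraction field
  of $B_g$, with $\xi_gI_g=I_g$. By the previous paragraph, $\xi_g$ is a
  unit of $B_g$, hence a monomial $u^{n_g}$. Since
  $\theta(m_0)=\sum_gu^{n_g}h\gamma_g$ is balanced and $h\notin\fc$, the
  $u^{n_g}$ are congruent modulo $\fc$. By non-degeneracy, the $n_g$
  coincide. So $\theta$ is multiplication by a monomial, and
  $\cS(\XX)=\ZZ^d$.

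  The matrix $A$ of any element of $\Sem(M)$ permutes $\Ass M$. Hence,
  $(A\cdot f)=(g\cdot f)$ for some $g\in G$, which means
  $g^{-1}A\in\Stab(f)$ and thus $A=g$. The element then differs from
  $\gamma_g$ by a monomial. As $\Gamma$ acts faithfully on $M$, we
  conclude that $\Sem(M)=\Gamma$.
\end{proof}

For $d\geqslant3$, a minimal symmetry group no longer implies a finite
point group. For instance, a stack of independent copies of
Ledrappier's shift admits shears. For shifts with a single defining
rule, such stacks are the only source of infinite point groups. Given a
primitive sublattice $\Lambda\subseteq\ZZ^d$ and a finite group
$G\subset\GL(\Lambda)$, put
\[
    G_\Lambda=\{A\in\GL(d,\ZZ)\mid A\Lambda=\Lambda
    \text{ and }A|_\Lambda\in G\}.
\]

\begin{thm}\label{thm:rule}
  Let $d\geqslant2$. As $f\in\FF_2[\ZZ^d]$ runs through all polynomials
  for which $\XX_f$ has faithful action and minimal symmetry group, the
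  groups $\cR(\XX_f)$ are precisely the groups $\ZZ^d\rtimes G_\Lambda$,
  where $\Lambda$ has rank $r\geqslant2$, and $-1\notin G$ if $r=2$.
\end{thm}

\begin{proof}
  Let $\XX_f$ be as stated. An irreducible degenerate hypersurface is a
  coset of a subtorus. By Lemma~\ref{lem:marker}, $f$ is thus non-zero
  and $\XX_f$ is mixing. Corollary~\ref{coro:affine} and
  Eq.~\eqref{eq:cyclic} show that $f(1,\dots,1)=1$, that all units modulo
  $f$ are monomials, and that $\cR(\XX_f)=\ZZ^d\rtimes\Stab(f)$.

  Let $\Lambda$ be the smallest primitive sublattice that contains the
  differences of the exponents of $f$. We may assume that
  $f\in\FF_2[\Lambda]$, and mixing implies $r\geqslant2$. The stabiliser
  $G$ of $f$ in $\GL(\Lambda)$ permutes these differences and is
  therefore finite. Clearly, $\Stab(f)=G_\Lambda$. Since $\bar R/(f)$ is
  a Laurent polynomial ring over $\FF_2[\Lambda]/(f)$, the units of the
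  latter ring are monomials too. By Corollary~\ref{coro:affine} again,
  the $\Lambda$-shift defined by $f$ has minimal symmetry group and point
  group $G$. If $r=2$, Theorem~\ref{thm:plane} gives $-1\notin G$.

  Conversely, let $\Lambda$ and $G$ be given. We need an
  $f\in\FF_2[\Lambda]$ with stabiliser $G$ in $\GL(\Lambda)$ and
  $f(1,\dots,1)=1$, such that $\XX_f$ is mixing and $\bar R/(f)$ has only
  monomial units. Recall that a unit of a Laurent polynomial ring over a
  domain is a monomial times a unit of that domain. For $r=2$,
  Example~\ref{ex:six} thus provides such an $f$, because it covers all
  six conjugacy classes of finite subgroups of $\GL(2,\ZZ)$ without $-1$.

  For $r\geqslant3$, take $f_0\in\FF_2[\Lambda]$ from
  Lemma~\ref{lem:generic} in dimension $r$, and put
  $f=\prod_{g\in G}g\cdot f_0$. Unique factorisation shows that its
  stabiliser in $\GL(\Lambda)$ is $G$. All its factors lie in the ideal
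  $\fc\bar R$, which contains no $u^n-1$ with $n\ne0$. So $\XX_f$ is
  mixing. A unit modulo $f$ is a monomial modulo each $g\cdot f_0$. These
  monomials are congruent modulo $\fc\bar R$, hence equal. As $f$ is
  square-free, the unit is a monomial.
\end{proof}

Two questions are not settled here. For $d\geqslant3$, we do not know
which infinite point groups can accompany a minimal symmetry group when
several rules are allowed. Also, Proposition~\ref{prop:poly} relies on
the Frobenius map, so our method does not reach the rigidity problem for
algebraic actions on connected groups; compare \cite{EW,Bha3}.

\end{document}
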